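\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\allowdisplaybreaks
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ve{\varepsilon}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\TT{\mathbb T}
\def\ZZ{\mathbb Z}
\def\cP{\mathcal P}

\begin{document}
\title[Two primes and powers of two]{Almost all integers are a product of two primes
plus boundedly many powers of two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an absolute constant $k$, the integers $p_1p_2+2^{a_1}+\cdots+2^{a_k}$ with distinct primes
$p_1,p_2$ have density one. This settles a question of Granville and Soundararajan in a strong form.
\end{abstract}
\maketitle

\section{Introduction}

With `almost all' referring to natural density, our result reads as follows.

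\begin{theorem}\label{T}
There is an absolute constant $k$ with the following property. Let $\Psi(n)\to\infty$.
Then almost all positive integers $n$ can be written as
\be
n=p_1p_2+2^{a_1}+\cdots+2^{a_k}
\ee
with integers $a_i\geq0$ and primes $p_1<p_2$, where $p_1\leq(\log n)^{\Psi(n)}$.
\end{theorem}

The background is a prediction of Erd\H os, recalled in \cite{GS}, that almost all odd integers are
a prime plus two powers of two. Romanoff \cite{Ro} obtained positive lower density with one power,
and Gallagher \cite{Ga} represented all but a proportion $\ve$ of the odd integers using a number of
powers that depends on $\ve$. For lower bounds on the number of exceptions, see \cite{DSZ}.

Granville and Soundararajan \cite{GS} asked whether a fixed number of powers gives density one
when the prime is relaxed to a squarefree number, and proved this under a hypothesis on Wieferich
primes. Ding \cite{D} reports that Elsholtz, Planitzer and Schlage-Puchta have obtained an
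unconditional positive answer; we have not seen their argument. See also \cite{SZ}.
Theorem \ref{T}, which is unconditional, contains that answer and replaces the squarefree summand by
one with exactly two prime factors, one of them tiny. We do not reach a prime summand. That problem
remains open for every fixed $k$.

There are two difficulties. The first is local, since covering congruences as in \cite{E} might
exclude a whole progression. For $a$ uniformly distributed in $\widehat\ZZ^K$, the sum
$s(a)=2^{a_1}+\cdots+2^{a_K}$ makes sense to every odd modulus. Put
\be
\mathfrak S_z(n)=\EE_a\prod_{2<p\leq z}\frac{1_{p\nmid n-s(a)}}{1-1/p}.
\ee

\begin{proposition}\label{P1}
There is an absolute constant $K\geq4$ such that for every $\vartheta>0$ there is $c(\vartheta)>0$
with the following property. For all large $z$, we have $\mathfrak S_z(n)\geq c(\vartheta)$ outside
a proportion at most $\vartheta$ of the classes $n$ modulo $\prod_{2<p\leq z}p$.
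\end{proposition}

The second difficulty is analytic. Write $e(x)=e^{2\pi ix}$ and
\be
G_J(\alpha)=\frac1J\sum_{a=1}^Je(2^a\alpha),\qquad \alpha\in\TT=\mathbb R/\ZZ.
\ee
We use a weight $\theta$ on products $p_1p_2$ of size $N$. It is not bounded in mean square, but an
upper bound sieve shows that it becomes so after averaging over shifts by powers of two. The
frequencies with $|G_J|<\ve$ may then be discarded at a cost $O(\ve^2N)$. This use of the sieve
together with a spectral cut-off is found in \cite{Ga} and, for the Walsh spectrum, in \cite{B3}.

For density one with $K$ fixed, $\ve$ has to tend to zero. The remaining frequencies are then far
too many for pointwise bounds on $\hat\theta$ to be of use, and we exploit the factor $p_1$ instead.
Since $\hat\theta(\alpha)$ is a multiple of $\sum_pS(p\alpha)$, with $S$ an exponential sum over
primes, it can concentrate only on a set with many coincidences $p\alpha=p'\alpha'$. The main point
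of the paper is Proposition \ref{P2}: outside certain major arcs, frequencies with even slightly
biased binary digits have few such coincidences.

Proposition \ref{P1} is proved in \S2 and Proposition \ref{P2} in \S3. The major arcs are treated in
\S4, and in \S5 we define $\theta$ and deduce the theorem. Auxiliary notation is local to each section.

\section{On sums of powers of two in residue classes}

Let $d(q)$ be the order of $2$ modulo the odd part of $q$. Fewer than $d$ odd primes have $d(p)=d$,
and they are all $1$ modulo $d$. Hence
\be\label{order}
\sum_{d(p)=d}\frac1p\ll\frac{\log d}d\qquad(d\geq2).
\ee
We also need the classical fact that
\be\label{rom}
\sum_q\frac{\mu^2(q)q}{\phi(q)^2}\,d(q)^{-1/2}<\infty.
\ee
Indeed, the $q$ with $d(q)\leq D$ are composed of primes from a set of size at most $D^2$. The sum
of $\mu^2(q)q/\phi(q)^2$ over them is therefore $O(\log2D)$, and \eqref{rom} follows by dyadic summation.

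Call an odd prime $p$ \emph{ordinary} if $p\leq d(p)^5$, and \emph{exceptional} otherwise.

\begin{lemma}\label{L1}
There is an absolute $K_0\geq64$ such that the following hold for $K\geq K_0$, with absolute implied constants.

{\rm(i)} Let $q$ be an ordinary prime or a product of two distinct ones, and let
$\mathcal H\leq(\ZZ/q\ZZ)^*$ be a subgroup containing $2$. A sum of $K$ independent uniform elements
of $\mathcal H$ takes each value with probability $O(1/q)$.

{\rm(ii)} If $p$ is exceptional, $s(a)$ takes each value modulo $p$ with probability $O(d(p)^{-3})$.
\end{lemma}

\begin{proof}
Adding an independent summand does not increase the largest point mass, so in each case one value of
$K$ suffices.

Bourgain \cite{B1} proved that for every $\delta>0$ there is $\delta'>0$ such that
$\sum_{x\in\mathcal H}e(bx/q)\ll q^{-\delta'}|\mathcal H|$ for any modulus $q$, any subgroup with
$|\mathcal H|\geq q^\delta$ and $(b,q)=1$. In (i), the image of $\mathcal H$ modulo each divisor
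$q'>1$ of $q$ has at least $q'^{1/10}$ elements. Fourier inversion gives (i) once $K\delta'\geq1$.

For (ii) we follow an argument of Shkredov \cite{Sh}. By Rudnev's theorem \cite{Ru}, $n\leq p^2$
points and $n$ planes in $\mathbb F_p^3$ have $O(n^{3/2}+\kappa n)$ incidences if at most $\kappa$ of
the points are collinear. Let $\mathcal H=\langle2\rangle$, $d=|\mathcal H|$, and let
$A\subset\mathbb F_p^*$ be a nonempty union of cosets of $\mathcal H$ with $|A|\leq d^4$. The equation
\[
x+hy=x'+h'y'\qquad(x,y,x',y'\in A;\ h,h'\in\mathcal H)
\]
has $d^2\|1_A*1_A\|_2^2$ solutions. They are incidences between the points $(x,y,h')$ and distinct
planes indexed by $(x',y',h)$. Here $n=|A|^2d\leq p^2$ and $\kappa\leq|A|$, whence
\be\label{energy}
\|1_A*1_A\|_2^2\ll|A|^3d^{-1/2}.
\ee
Let $\nu$ be an $\mathcal H$-invariant probability measure with $\|\nu\|_\infty\leq1/d$. Split
$\{x\neq0:\nu(x)>d^{-4}\}$ into $O(\log d)$ dyadic level sets. By \eqref{energy}, the restriction
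$\nu_A$ to a level set satisfies $\|\nu_A*\nu_A\|_2\ll d^{-1/4}\|\nu\|_2$. We add these pieces by the
triangle inequality in $L^4$ for their Fourier transforms. The atom at $0$ contributes at most
$2d^{-1}\|\nu\|_2$ to $\|\nu*\nu\|_2$, and the values at most $d^{-4}$ contribute at most $2d^{-2}$. Thus
\[
\|\nu*\nu\|_2\ll d^{-1/5}\|\nu\|_2+d^{-2}.
\]
Starting from the uniform measure $\nu$ on $\mathcal H$, five iterations give
$\|\nu^{*32}\|_2\ll d^{-3/2}$, and so $\|\nu^{*64}\|_\infty\ll d^{-3}$.
\end{proof}

Write $\widehat\ZZ^K=\prod_\ell\ZZ_\ell^K$, with one \emph{coordinate} for each prime $\ell$, and let
$\PP$ be Haar measure. Given $n$, let $E_p$ be the event $s(a)\equiv n\pmod p$. It depends only on
the coordinates $\ell\mid d(p)$. The next lemma uses the distortion method of \cite{BBMST}, which
builds on \cite{Hou}.

\begin{lemma}\label{L2}
There are absolute constants $K\geq K_0$ and $C_1$ with the following property. For every $y$ and
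every class $n$ modulo $\prod_{2<p\leq y}p$, there is a probability measure $\PP^*\leq C_12^y\,\PP$
such that $\PP^*(E_p)=0$ for $2<p\leq y$, and
\be\label{dist}
\PP^*(F)\leq C_12^j\,\PP(F)
\ee
for every event $F$ depending on at most $j$ coordinates.
\end{lemma}

\begin{proof}
Let $P^+(d)$ be the largest prime factor of $d$ and $\omega(d)$ the number of its distinct prime
factors. We use the standard Euler product bound
\be\label{smooth}
\sum_{P^+(d)\leq\ell}\frac{2^{\omega(d)}(\log d)^j}d\ll_j(\log\ell)^{j+2}.
\ee
Let $\ell_0$ be a large constant and $\mathcal S$ the set of odd primes with $P^+(d(p))\leq\ell_0$.
Put $D=\exp(\log^4\ell_0)$. The at most $D^2$ primes with $d(p)\leq D$ have reciprocal sum at most
$\log\log D+O(1)$. By \eqref{order} and \eqref{smooth} with $j=2$, the other primes of $\mathcal S$
have reciprocal sum $O(1)$. Hence
\[
V=\prod_{p\in\mathcal S}(1-1/p)\gg(\log\ell_0)^{-4}.
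\]
By Lemma \ref{L1}, $\PP(E_p)\ll1/p+d(p)^{-3}$, which is summable over $\mathcal S$. So there is a
finite $\mathcal S_0\subset\mathcal S$ with $\sum_{p\in\mathcal S\setminus\mathcal S_0}\PP(E_p)\leq V/4$
for all $n$ and all $K\geq K_0$. As $K\to\infty$, $s(a)$ becomes equidistributed modulo
$\prod_{p\in\mathcal S_0}p$, since each summand takes both values $1$ and $2$. Choose $K=K(\ell_0)$
so that the total variation distance is at most $V/4$. Then the event $F_0$ that no $E_p$ with
$p\in\mathcal S$, $p\leq y$, occurs has $\PP(F_0)\geq V/2$.

For a prime $\ell>\ell_0$, let $B_\ell$ be the union of the $E_p$ over ordinary $p\leq y$ with
$P^+(d(p))=\ell$. Let $\PP_\ell$ denote $\PP$ conditioned on the coordinates below $\ell$, and put
\[
\alpha_\ell=\PP_\ell(B_\ell),\qquad
h_\ell=\begin{cases}(1-1_{B_\ell})/(1-\alpha_\ell)&\text{if }\alpha_\ell\leq1/2,\\
1&\text{otherwise.}\end{cases}
\]
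Then $h_\ell\leq2$, $h_\ell$ depends only on the coordinates up to $\ell$, and its integral in the
coordinate $\ell$ is $1$. Also $h_\ell=1$ for $\ell>y$. Thus
\[
\PP'=\frac{1_{F_0}}{\PP(F_0)}\prod_{\ell>\ell_0}h_\ell\cdot\PP
\]
is a probability measure. If $f\geq0$ depends on at most $j$ coordinates, then
\be\label{dist2}
\EE'f\leq2V^{-1}2^j\,\EE f.
\ee
To see this, integrate out the coordinates in decreasing order, bounding $h_\ell$ by $2$ only when
$\ell$ is one of those $j$ coordinates.

We have $\PP'(B_\ell)=\EE'[\alpha_\ell1_{\alpha_\ell>1/2}]\leq2\EE'\alpha_\ell^2$. Let $p\neq p'$
both occur in $B_\ell$. Then $\EE[\PP_\ell(E_p)\PP_\ell(E_{p'})]$ is the probability that
$s(a)\equiv n\pmod p$ and $s(a')\equiv n\pmod{p'}$, where $a,a'$ agree below $\ell$ and are otherwise
independent. The $K$ pairs $(2^{a_i}\bmod p,\,2^{a_i'}\bmod p')$ are independent and uniform on a
subgroup of $(\ZZ/pp'\ZZ)^*$ containing $2$. By Lemma \ref{L1}(i) this probability is $O(1/pp')$.

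For $p=p'$, note that $\PP_\ell(E_p)\leq1/\ell$, because under $\PP_\ell$ the residue $2^{a_1}$ is
uniform on at least $\ell$ values modulo $p$. Hence $\EE\,\PP_\ell(E_p)^2\ll1/(\ell p)$. By
\eqref{order} and \eqref{smooth},
\[
\sum_{P^+(d(p))=\ell}\frac{2^{\omega(d(p))}}p\ll\frac{\log^3\ell}\ell,
\]
so \eqref{dist2} gives $\PP'(B_\ell)\ll V^{-1}\ell^{-2}\log^6\ell$. Treating the exceptional primes
by Lemma \ref{L1}(ii) and \eqref{dist2}, we obtain
\[
\PP'\Big(\bigcup_{2<p\leq y}E_p\Big)\ll\frac1V\Big(\sum_{\ell>\ell_0}\frac{\log^6\ell}{\ell^2}
+\sum_{d>\ell_0}\frac{2^{\omega(d)}}{d^2}\Big)\ll\frac{\log^{10}\ell_0}{\ell_0}.
\]
The constant does not depend on $K$. Fix $\ell_0$ so that this probability is at most $1/2$, and let
$\PP^*$ be $\PP'$ conditioned on the complementary event. We may take $C_1=4/V$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Let $y\leq z$. Fix $n$ modulo the odd primes up to $y$, take $\PP^*$ from Lemma \ref{L2}, and put
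\[
Z=\int\prod_{y<p\leq z}\frac{1_{p\nmid n-s(a)}}{1-1/p}\,d\PP^*(a).
\]
Then $\mathfrak S_z(n)\geq Z/(C_12^y)$. When $n$ is uniform modulo the primes in $(y,z]$, the mean of
$Z$ is $1$ and its second moment is at most
\[
\iint\prod_{y<p\leq z}\Big(1+\frac{1_{p\mid s(a)-s(a')}}{p-1}\Big)d\PP^*(a)\,d\PP^*(a').
\]
For fixed $a'$ and odd $q$, the event $q\mid s(a)-s(a')$ has Haar measure at most $1/d(q)$. By
\eqref{dist}, the variance of $Z$ is at most
\[
C_1\sum_{q>y}\frac{\mu^2(q)}{\phi(q)}\,\frac{2^{\omega(d(q))}}{d(q)}.
\]
By \eqref{rom}, this is below $\vartheta/4$ for some $y=y(\vartheta)$. Chebyshev's inequality gives
the proposition with $c(\vartheta)=1/(C_12^{y+1})$.
\end{proof}

\section{On frequencies with biased binary digits}

In this section $0<\ve<1/2$ is fixed, implied constants may depend on it, and $M=2^m$ is large. Let
$\cP$ be any set of primes in $(M,2M]$. A measurable set $\mathcal E\subset\TT\times\cP$ will be
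called \emph{$\eta$-thin} if at least one of the following holds:
\begin{itemize}
\item for every $\alpha$, at most $M^{1-\eta}$ primes $p$ have $(\alpha,p)\in\mathcal E$;
\item for every $\gamma$, at most $M^{1-\eta}$ primes $p$ admit an $\alpha$ with
$(\alpha,p)\in\mathcal E$ and $p\alpha=\gamma$.
\end{itemize}
Measurable subsets of thin sets are thin. Our major arcs are
\be
\mathfrak M(Q,H)=\{\alpha:\|qQ\alpha\|\leq H^{-4/5}\text{ for some }1\leq q\leq H^{1/5}\}.
\ee

\begin{proposition}\label{P2}
There are $\eta>0$ and positive integers $D,A_*$, depending only on $\ve$, such that the following
holds for every large multiple $m$ of $D$, with $J=A_*m$. The set $\{|G_J|\geq2\ve\}$ is covered by
$O(1)$ measurable sets, each of which is either

{\rm(a)} a set $\mathfrak M(Q,H)$ with integers $1\leq Q\leq2^J$ and $M^{200}\leq H\leq2^J$, or

{\rm(b)} a set $Y$ such that $Y\times\cP$ is the disjoint union of two $\eta$-thin sets.
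\end{proposition}

Here and in \S4 we use van der Corput's estimate (\cite{GK}, Th.~2.9). For every $A$ there is
$c_A\in(0,\frac12]$ such that, if $1\leq F\leq Z^A$ and $|f^{(j)}|\asymp_jFZ^{-j}$ for all $j\geq1$ on
an interval $I$ of length at most $Z$, then
\be\label{vdc}
\sum_{n\in I}e(f(n))\ll Z/F+Z^{1-c_A}.
\ee

Put $\delta=1/100$. Given positive integers $A,B$, write $b=Am$, $\ell=Bb$, $H=2^\ell$, and
\be\label{Omega}
\Omega=\{\xi\in\TT:|G_b(2^{jb}\xi)|\geq\ve\text{ for all but at most $\delta B$ of the }0\leq j<B\}.
\ee
A \emph{cell} is one of the $H$ intervals $[i/H,(i+1)/H)$. The set $\Omega$ meets $H^{1-O(\ve)}$ cells,
but very few cells meet many of its dilates. The principle behind this, that a little entropy forces
equidistribution, is akin to that of Host \cite{Hos}.

\begin{lemma}\label{L3}
For every integer $A\geq200$ there are $\eta\in(0,\frac18]$ and positive integers $B,D$ such that, for
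large multiples $m$ of $D$, only $O_A(H^{1/20})$ cells meet $n\Omega$ for at least $M^{1-\eta}$
integers $n\in(M,2M]$.
\end{lemma}

\begin{proof}
Constants may depend on $A$. Put $c=c_{2A}$, $\kappa=\ve^2/64$ and
\[
\eta=c/4,\quad D=\lceil6/c\rceil,\quad r_0=\lceil3D/\kappa\rceil,\quad B=(2r_0+1)/\delta,\quad w=m/D.
\]
The functions $e(2^a\xi)$ are reversed martingale differences, so Azuma's inequality shows that
$\{|G_w|\geq\ve/4\}$ has measure $O(2^{-\kappa w})$. Since $G_w'\ll2^w/w$, the set
$U=\{|G_w|\geq\ve/2\}$ is covered by $O(2^{(1-\kappa)w})$ arcs of length $2^{-w}$.

Let $\xi\in\Omega$. For each $j$ at which the inequality in \eqref{Omega} holds, choose a multiple $u$
of $w$ in the block $[jb,(j+1)b)$ with $|G_w(2^u\xi)|\geq\ve$. Call the resulting list
$u_1<\cdots<u_r$ the \emph{pattern} of $\xi$. There are $O(1)$ patterns. It is therefore enough to fix
one, and to bound the size of a nonempty set $\Gamma$ of cells, each of which contains, for
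$\gg M^{1-\eta}$ values of $n$, a point $n\xi$ with $\xi$ of this pattern.

Put $u_0=0$ and $u_{r+1}=\ell$. Call step $i$ \emph{short} if $i\leq r$ and $u_i-u_{i-1}\leq2b$. A step
longer than $2b$ passes over $f\geq1$ blocks that contain no point of the pattern, and its length is
at most $(f+2)b\leq3fb$. Allowing for the last step, the steps that are not short have total length
at most $3\delta\ell+b$.

Choose a cell $\gamma\in\Gamma$ uniformly at random. Let $X_i$ be the common value of
$\lfloor2^{u_i}x\rfloor$ for $x\in\gamma$, and let $\pi_i$ be the conditional probability of the
observed value of $X_i$ given that of $X_{i-1}$. Then
\be\label{prod}
\pi_1\cdots\pi_{r+1}=1/|\Gamma|.
\ee
Step $i$ is \emph{diffuse} for $\gamma$ if it is short and $\pi_i\leq M^{-2}$. We look for a cell with
few diffuse steps.

Fix a short step $i$ and a value of $X_{i-1}$. Let $\nu$ be the conditional law of $X_i$, restricted
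to its atoms of mass at most $M^{-2}$. It is supported in an interval of length $M^{2A}$. Call
$n\in(M,2M]$ \emph{bad} for $(i,X_{i-1})$ if
\[
\Big|\sum_t\nu(t)e(ht/n)\Big|>2^{-w}\quad\text{for some }1\leq h\leq2^w.
\]
Pairs $t,t'$ with $|t-t'|<M^{3/2}$ have $\nu\times\nu$-mass $O(M^{-1/2})$. For all other pairs,
\eqref{vdc} applies to $f(n)=h(t-t')/n$ with $M^{1/2}\leq F\leq M^{2A}$. Hence
$\sum_n|\sum_t\nu(t)e(ht/n)|^2\ll M^{1-c}$ for each $h$, and the number of bad $n$ is
\be\label{bad}
\ll2^{3w}M^{1-c}\leq M^{1-c/2}.
\ee
If $n$ is not bad, majorization by the Fej\'er kernel gives $\nu\{t:t/n\in I\}\ll2^{-w}$ for every arc
$I$ of length $2^{-w}$. Therefore
\be\label{equi}
\nu\{t:x+t/n\in U\}\ll2^{-\kappa w}\quad\text{uniformly in }x\in\TT.
\ee

For $M<n\leq2M$ and $0\leq j<n$, let $F_i(n,j)$ be the event that step $i$ is diffuse, $n$ is not bad
for $(i,X_{i-1})$, and
\be\label{inU}
(2^{u_i}j+X_i)/n\in U.
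\ee
This event is determined by $X_i$, and by \eqref{equi} its probability given $X_{i-1}$ is
$O(2^{-\kappa w})$. So the probability that it occurs for at least $r_0$ values of $i$ is
$O(2^{-\kappa wr_0})=O(M^{-3})$. There are only $O(M^2)$ pairs $(n,j)$. Moreover $X_i$ takes at most
$2^{u_i-u_{i-1}}$ values given $X_{i-1}$, so with probability at least $3/4$
\be\label{pilow}
\pi_i\geq\frac{2^{-(u_i-u_{i-1})}}{4(r+1)}\quad\text{for all }i.
\ee
We may thus fix a cell $\gamma\in\Gamma$ satisfying \eqref{pilow} such that, for every $(n,j)$, fewer
than $r_0$ of the events $F_i(n,j)$ occur.

By \eqref{bad} and the choice of $\eta$, there are an $n$ that is bad at no step of $\gamma$ and a
$\xi\in[0,1)$ of our pattern such that $n\xi=j+x$ with $x\in\gamma$, $0\leq j<n$. The point in
\eqref{inU} is then within $1/M$ of $2^{u_i}\xi$, so \eqref{inU} holds for all $i\leq r$. Hence
$F_i(n,j)$ occurs at every diffuse step, and there are fewer than $r_0$ such steps. In \eqref{prod}
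use $\pi_i>M^{-2}$ for the other short steps, and \eqref{pilow} for all the rest. This gives
\[
|\Gamma|\ll M^{2B}\,2^{2br_0}\,2^{3\delta\ell+b}\leq2^{5\delta\ell}=H^{1/20}.\qedhere
\]
\end{proof}

We now pass from few cells to rational approximations by counting paths. For a related use of a
graph of frequencies linked by primes, see \cite{MRT}.

\begin{proof}[Proof of Proposition \ref{P2}]
Let $A_0=200$ and $A_{v+1}=A_vB_v$, where $B_v,D_v,\eta_v$ are given by Lemma \ref{L3} for $A=A_v$.
Fix an integer $v_0>1/(\delta\ve)$ and put $A_*=A_{v_0}$, $D=\prod_{v<v_0}D_v$,
$\eta=\min_{v<v_0}\eta_v$.

Suppose $|G_J(\alpha)|\geq2\ve$. Consider a block of $A_{v+1}m$ consecutive exponents $a$ on which the
average of $e(2^a\alpha)$ has modulus $\tau\geq2\ve$, and split it into $B_v$ equal blocks. If more
than $\delta B_v$ of these have average of modulus below $\ve$, then one of them has average of
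modulus at least $\tau+\delta\ve$, and we pass to it. Starting from $[1,J]$, this cannot happen $v_0$
times. Hence $Q\alpha\in\Omega$, where $\Omega$ is defined by \eqref{Omega} with $(A,B)=(A_v,B_v)$ for
some $v<v_0$, and $Q=2^i$ for a multiple $i<J$ of $m$. There are $O(1)$ choices of $(v,Q)$, and we fix
one. Note that $M^{200}\leq H\leq2^J$.

Put $\Omega_0=\Omega$. Let $\Gamma_j$ be the union of the cells that meet $p\Omega_j$ for at least
$M^{1-\eta}$ primes $p\in\cP$, and let
\[
\Omega_{j+1}=\{\xi\in\Omega_j:p\xi\in\Gamma_j\text{ for at least $M^{1-\eta}$ primes }p\in\cP\}.
\]
Each set $Y_j=\{\alpha:Q\alpha\in\Omega_j\setminus\Omega_{j+1}\}$ is of type (b). Indeed, the pairs
$(\alpha,p)$ with $pQ\alpha\in\Gamma_j$ satisfy the first condition for thinness. If $(\alpha,p)$ is
one of the other pairs and $p\alpha=\gamma$, then the cell of $Q\gamma$ meets $p\Omega_j$ and is not
in $\Gamma_j$, which gives the second condition.

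Let $k=\lceil AB/20\rceil$, so that $H^{1/20}\leq M^k\leq H^{1/20}M$. It remains to show that
$\Omega_{k+1}\subset\mathfrak M(1,H)$. Take $\xi\in\Omega_{k+1}$ and $p_0\in\cP$ with
$\gamma_0=p_0\xi\in\Gamma_k$. For $i=1,\dots,k$ choose successively primes $p_i,p_i'\in\cP$ and a
point $\xi_i\in\Omega_{k-i+1}$ with
\[
\|p_i\xi_i-\gamma_{i-1}\|\leq1/H,\qquad\gamma_i:=p_i'\xi_i\in\Gamma_{k-i}.
\]
Keeping these $2k$ primes distinct, we have at least $M^{1-\eta}/2$ choices for each. Since
$\|p_i\gamma_i-p_i'\gamma_{i-1}\|\leq2M/H$, the products $P=p_1\cdots p_k$ and $P'=p_1'\cdots p_k'$ satisfy
\[
\|P\gamma_k-P'\gamma_0\|\ll M^k/H.
\]
We obtain $\gg M^{7k/4}$ distinct fractions $P'/P$, whereas $\Gamma_0$ has $O(M^k)$ cells by Lemma
\ref{L3}. So two paths with different fractions $P_1'/P_1$ and $P_2'/P_2$ end in the same cell, and
\[
\|(P_1'P_2-P_2'P_1)p_0\xi\|\ll M^{2k}/H.
\]
The multiplier of $\xi$ is a nonzero integer of size $O(M^{2k+1})$. As
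$M^{2k+1}\leq H^{1/10}M^3=o(H^{1/5})$, this proves that $\xi\in\mathfrak M(1,H)$.
\end{proof}

\section{On the major arcs}

Let $N$ be large, $L=\log N$, $X=N/M$, and
\be
S(\gamma)=\sum_{X<p'\leq2X}(\log p')\,e(p'\gamma),
\ee
where $p'$ runs over primes. As before, $\cP$ is a set of primes in $(M,2M]$.

Given integers $Q\geq1$ and $H\geq M^{200}$, let $\mathcal Q$ be the set of divisors of the numbers
$q_0Q$ with $q_0\leq H^{1/5}$, and put $\lambda=H^{-4/5}/Q$. Distinct fractions with denominators in
$\mathcal Q$ differ by at least $H^{-2/5}/Q$. So the arcs
\[
\alpha=a/q+\beta,\qquad q\in\mathcal Q,\quad(a,q)=1,\quad|\beta|\leq\lambda,
\]
are disjoint. Their union $\mathfrak M'$ contains $\mathfrak M(Q,H)$. Define $R$ on $\mathfrak M'$ by
\be\label{defR}
\sum_{p\in\cP,\ p\nmid q}S(p\alpha)=\frac{\mu(q)}{\phi(q)}v_q(\beta)+R(\alpha),\qquad
v_q(\beta)=\sum_{p\in\cP,\ p\nmid q}\ \sum_{X<n\leq2X}e(\beta pn).
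\ee

\begin{lemma}\label{L4}
There is an absolute constant $C_2$ such that, if $M\geq L^{C_2}$ and $QH\leq L^C$ for a fixed $C$, then
\[
\int_{\mathfrak M'}|R|^2\ll_CNL^{-3}.
\]
\end{lemma}

\begin{proof}
We follow the scheme of \cite{MR} and \cite{Te}, splitting according to the size of a short Dirichlet
polynomial. Put $T=\lambda N$.

First, for any function $f$ supported on the integers in $(N,4N]$,
\be\label{mellin}
\int_{-\lambda}^\lambda\Big|\sum_xf(x)e(\beta x)\Big|^2d\beta\ll
\frac1N\int_{\mathbb R}\Big|\sum_xf(x)x^{it}\Big|^2\frac{dt}{1+t^2/T^2}.
\ee
Indeed, fix a smooth $\psi$ supported in $[\frac12,5]$ and equal to $1$ on $[1,4]$. For a unit vector
$u\in L^2[-\lambda,\lambda]$, the function $g(x)=\psi(x/N)\int u(\beta)e(\beta x)d\beta$ has
$\|g\|_2\ll1$ and $\|g'\|_2\ll\lambda$. By Plancherel, $g(x)=\int\tilde g(t)x^{it}dt$ with
$\int|\tilde g|^2(1+t^2/T^2)dt\ll1/N$. Applying Cauchy--Schwarz to $\sum f(x)g(x)$ and taking the
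supremum over $u$ gives \eqref{mellin}.

With $\delta_\chi$ the indicator that $\chi$ is principal, put
\[
P(\chi,t)=\sum_{p\in\cP}\chi(p)p^{it},\qquad
F(\chi,t)=\sum_{X<p'\leq2X}(\log p')\chi(p')p'^{\,it}-\delta_\chi\sum_{X<n\leq2X}n^{it}.
\]
Expand $e(app'/q)$ in characters modulo $q$. The principal character has Gauss sum $\mu(q)$, and in
general $|\tau(\chi)|^2$ is at most the conductor $r$. Passing to the primitive character leaves $F$
unchanged and changes $P$ by $O(1)$, since $q$ has $O(1)$ prime factors in $\cP$. Also
$\sum_{q\in\mathcal Q,\,r\mid q}r/\phi(q)\ll L$. Orthogonality in $a$ and \eqref{mellin} therefore give
\be\label{defI}
\int_{\mathfrak M'}|R|^2\ll\frac LN\,I,\qquad
I=\sum_{\chi\in\mathcal X}\int_{\mathbb R}\frac{(1+|P(\chi,t)|)^2|F(\chi,t)|^2}{1+t^2/T^2}\,dt,
\ee
where $\mathcal X$ is the set of primitive characters with conductor in $\mathcal Q$. We must show
that $I\ll N^2L^{-4}$.

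Gallagher's lemma, followed by the large sieve for our well-spaced fractions, gives for $U\geq T$
\be\label{hybrid}
\sum_{\chi\in\mathcal X}\int_{-U}^U|F(\chi,t)|^2dt\ll(X+UQH^{2/5})XL\ll\frac UT\,X^2L,
\ee
because $TQH^{2/5}=NH^{-2/5}\leq X$. Let $c=c_4$ be as in \eqref{vdc}, and put $\kappa=c/12$,
$C_2=3/\kappa$. By \eqref{hybrid} and dyadic summation, the range $|t|>N$ contributes
$O(\lambda N^2L)$ to $I$, and the range $|P|\leq M^{1-\kappa}$ contributes $O(N^2LM^{-2\kappa})$.
Both are acceptable.

Since $|\mathcal X|$ and $M$ are $L^{O(1)}$, it now suffices to prove, for every $A$, that
\be\label{sparse}
\sum_{t\in\mathcal T}|F(\chi,t)|^2\ll_AX^2L^{-A}
\ee
whenever $\chi\in\mathcal X$ and $\mathcal T\subset[-N,N]$ is a $1$-spaced set on which
$|P(\chi,t)|\geq M^{1-\kappa}$. Apply the discrete mean value theorem to $P^j$ with
$j=\lfloor L/\log2M\rfloor$. It gives $|\mathcal T|M^{2j(1-\kappa)}\ll NL\,j!\,M^j$. Here
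$M^j=N^{1-o(1)}$ and $j!\leq L^j\leq N^{\kappa/3}$, so $|\mathcal T|\leq N^{3\kappa}=N^{c/4}$.

Let $X^{1/3}\leq Y\leq2X$, so that $|\mathcal T|\leq Y^c$. Applying \eqref{vdc} in each residue class,
we have for $|t|\leq2N$ and any interval $I'\subset(Y,2Y]$
\be\label{zeta}
\sum_{n\in I'}\chi(n)n^{it}\ll L^{O(1)}\Big(\frac Y{1+|t|}+Y^{1-c}\Big).
\ee
The sum of the right side over $\mathcal T$ is $YL^{O(1)}$. By duality (the Hal\'asz--Montgomery
inequality), \eqref{zeta} for the trivial character also gives, for arbitrary coefficients,
\be\label{halasz}
\sum_{t\in\mathcal T}\Big|\sum_{Y<n\leq2Y}b_nn^{it}\Big|^2\ll YL^{O(1)}\sum|b_n|^2.
\ee
Higher prime powers may be inserted in $F$ at a cost $O(X^{1/2}L)$ for each $t$. Then apply Vaughan's
identity with both parameters $X^{1/3}$ (\cite{IK}, Ch.~13). In the type I sums the smooth variable
exceeds $X^{1/3}$, and we use \eqref{zeta} and partial summation. The term with $\delta_\chi$ is
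handled in the same way. In the type II sums both variables exceed $X^{1/3}$. We split them
dyadically, separate them by Perron's formula, and use Cauchy--Schwarz and \eqref{halasz}. The outcome is
\[
\sum_{t\in\mathcal T}|F(\chi,t)|\ll XL^{O(1)}.
\]
Finally, the Vinogradov--Korobov zero-free region and Siegel's theorem give the standard bound
$F(\chi,t)\ll_AXL^{-A}$ for every $A$, uniformly for conductors up to $L^C$ and $|t|\leq N$. The last
two estimates imply \eqref{sparse}.
\end{proof}

\section{The weight $\theta$ and proof of the theorem}

Take $K$ from Proposition \ref{P1}. Fix a small $\ve>0$ and take $\eta,D,A_*$ from Proposition
\ref{P2}. Put $C=C_2+3/\eta$, and let $m$ be the least multiple of $D$ with $M=2^m\geq L^C$. Then
$M\ll_\ve L^C$. Let
\[
J=A_*m,\qquad L_0=\lfloor L/2\rfloor,\qquad G=G_{L_0},\qquad
\cP=\{M<p\leq2M:d(p)>M^{1/3}\}.
\]
At most $M^{2/3}$ primes are excluded by the condition on $d(p)$. Define
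\be
\theta(x)=\log M\sum_{\substack{p\in\cP,\ X<p'\leq2X\\ pp'=x}}\log p',\qquad\text{so that}\quad
\hat\theta(\alpha)=\log M\sum_{p\in\cP}S(p\alpha),
\ee
where $\hat f(\alpha)=\sum_xf(x)e(\alpha x)$. For fixed $z$ and $W=\prod_{p\leq z}p$, its model is
\be
\theta_z(x)=\rho(x)\frac W{\phi(W)}1_{(x,W)=1},\qquad
\rho(x)=\log M\sum_{p\in\cP}\frac1p\,1_{(pX,2pX]}(x).
\ee
By the prime number theorem, $\rho$ has total variation $O(1)$, and $\rho\geq c_0$ on $[3N/2,3N]$ for an
absolute $c_0>0$.

Let $\sigma$ be the law of $2^{a_1}+\cdots+2^{a_K}$, where the exponents are independent, $a_1$ is
uniform in $[1,J]$ and the others are uniform in $[1,L_0]$. It is supported on even integers below
$\sqrt N$, and $\hat\sigma=G_JG^{K-1}$. We shall prove
\be\label{main}
\limsup_{z\to\infty}\,\limsup_{N\to\infty}\frac1N\sum_n|\sigma*(\theta-\theta_z)(n)|^2\ll\ve^2
\ee
with an absolute implied constant. Below, $o(\cdot)$ refers to $N\to\infty$ with $\ve$ and $z$ fixed.

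Let $\mathfrak N$ be the union of the arcs $|\alpha-a/q|\leq L/N$ with $q\mid W$, $(a,q)=1$. We have
\[
\hat\theta_z(\alpha)=\sum_{q\mid W}\frac{\mu(q)}{\phi(q)}\sum_{(a,q)=1}\hat\rho(\alpha-a/q),\qquad
\hat\rho(\beta)\ll\|\beta\|^{-1},
\]
so $\int_{\TT\setminus\mathfrak N}|\hat\theta_z|^2=o(N)$. On $\mathfrak N$, partial summation and the
prime number theorem in progressions show that $\hat\theta(a/q+\beta)$ and $\hat\theta_z(a/q+\beta)$
both equal
\[
\frac{\mu(q)}{\phi(q)}\int\rho(x)e(\beta x)\,dx+O_z(NL^{-2}).
\]
Hence $\int_{\mathfrak N}|\hat\theta-\hat\theta_z|^2=o(N)$. Put
\[
E=\{\alpha:|G_J(\alpha)|\geq2\ve,\ |G(\alpha)|\geq\ve\}.
\]
Since $K\geq4$, we have $|\hat\sigma|^2\leq4\ve^2|G|^4$ off $E$. By Parseval, the sum in \eqref{main}
is at most
\be\label{split}
8\ve^2\int_\TT|G|^4|\hat\theta|^2+2\int_{E\setminus\mathfrak N}|G|^2|\hat\theta|^2+o(N).
\ee

\medskip
We claim that, with an absolute constant and for $N$ large in terms of $\ve$,
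\be\label{flat}
\int_\TT|G|^4|\hat\theta|^2\ll N.
\ee
The integral is the mean of $\sum_x\theta(x)\theta(x+h)$ over $h=2^{a_1}+2^{a_2}-2^{a_3}-2^{a_4}$,
$1\leq a_i\leq L_0$. The value $h=0$ has probability $O(L^{-2})$ and $\sum\theta^2\ll NL\log M$, so it
contributes $o(N)$. Let $h\neq0$. For distinct $p,\tilde p\in\cP$, the upper bound sieve
(\cite{HR}, Th.~2.3) shows that $\tilde pp''-pp'=h$ has
\[
\ll\frac{|h|}{\phi(|h|)}\,\frac X{ML^2}
\]
solutions in primes $p',p''\in(X,2X]$. The terms $p=\tilde p$ require $p\mid h$ and contribute
$O(XL^2\log^2M)=o(N)$ to the correlation. As $h$ has at most $L$ prime factors,
\[
\sum_x\theta(x)\theta(x+h)\ll N\frac{|h|}{\phi(|h|)}\ll N\sum_{q\mid h,\ P^+(q)\leq L}\frac{\mu^2(q)}{\phi(q)}.
\]
The probability that $q\mid h$ is at most $1/d(q)+1/L_0$. Now \eqref{flat} follows from \eqref{rom} and
Mertens' theorem.

\medskip
We turn to the second integral in \eqref{split}. By Th.~2 of \cite{B2}, for every $\delta>0$ there is
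$\delta'>0$ such that $\sum_{a\leq t}e(j2^a/p)\ll tp^{-\delta'}$ whenever $p\nmid j$ and both $t$ and
$d(p)$ exceed $p^\delta$. Since $M\ll_\ve L^C$, it follows that $|G(j/p)|\leq\ve^2/2$ for $p\in\cP$,
$p\nmid j$. Suppose that $\alpha_1,\dots,\alpha_r\in E$ are distinct solutions of $p\alpha=\gamma$. By
Cauchy--Schwarz,
\[
(r\ve)^2\leq\Big(\sum_i|G(\alpha_i)|\Big)^2\leq\sum_{i,i'}|G(\alpha_i-\alpha_{i'})|\leq r+r^2\ve^2/2,
\]
and so $r\leq2/\ve^2$.

Let $\mathcal E\subset E\times\cP$ be $\eta$-thin. Denote by $d_1$ and $d_2$ the largest numbers of
primes attached to one $\alpha$ and to one $\gamma$ in the definition of thinness, so that
$d_1d_2\leq M^{2-\eta}$. Cauchy--Schwarz and the substitution $\gamma=p\alpha$ give
\be\label{thin}
\begin{aligned}
\int_\TT\Big|\sum_{p:(\alpha,p)\in\mathcal E}S(p\alpha)\Big|^2d\alpha
&\leq d_1\int_\TT|S(\gamma)|^2\sum_{p\in\cP}\frac{\#\{\alpha:p\alpha=\gamma,\ (\alpha,p)\in\mathcal E\}}p\,d\gamma\\
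&\ll_\ve\frac{d_1d_2}M\,XL\leq NL^{-2}.
\end{aligned}
\ee
Hence $\int_{E\cap Y}|\hat\theta|^2=o(N)$ for each set $Y$ of type (b) in Proposition \ref{P2}.

Next consider a set $\mathfrak M(Q,H)$ of type (a), and write its points as $\alpha=a/q+\beta$ as in
\S4. Here $QH\leq L^{O_\ve(1)}$, so only $O_\ve(1)$ primes of $\cP$ divide $q$. The corresponding
pairs $(\alpha,p)$ with $\alpha\in E$ form a thin set, and are covered by \eqref{thin}. For the other
primes we use \eqref{defR}, where $R$ contributes $o(N)$ by Lemma \ref{L4}. Since
$(\log M)|v_q(\beta)|\ll\min(N,1/|\beta|)$, we are left with
\[
\sum_{q\in\mathcal Q}\frac{\mu^2(q)}{\phi(q)^2}\sum_{(a,q)=1}\
\int_{\substack{|\beta|\leq\lambda\\ a/q+\beta\notin\mathfrak N}}
\Big|G\Big(\frac aq+\beta\Big)\Big|^2\min\Big(N,\frac1{|\beta|}\Big)^2d\beta.
\]
The range $|\beta|>L/N$ contributes $O_\ve(NL^{-1}\log L)$. In the remaining range the squarefree
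number $q$ does not divide $W$, so $q>z$. Moreover $G(a/q+\beta)=G(a/q)+O(N^{-1/2})$ there, and
\[
\sum_{a\bmod q}|G(a/q)|^2\leq q\Big(\frac1{d(q)}+\frac1{L_0}\Big).
\]
Adding up the $O_\ve(1)$ sets of Proposition \ref{P2}, we conclude that
\be\label{large}
\int_{E\setminus\mathfrak N}|G|^2|\hat\theta|^2\ll_\ve N\sum_{q>z}\frac{\mu^2(q)q}{\phi(q)^2d(q)}+o(N).
\ee
By \eqref{rom}, the last sum tends to $0$ as $z\to\infty$. Thus \eqref{split}, \eqref{flat} and
\eqref{large} prove \eqref{main}.

\medskip
Now let $\vartheta>0$. For fixed $z$, the exponents defining $\sigma$ become equidistributed modulo
$d(W)$ as $N\to\infty$. Hence, for odd $n\in(2N,3N]$,
\[
\sigma*\theta_z(n)\geq2c_0\,\mathfrak S_z(n)-o(1).
\]
By Proposition \ref{P1}, this is at least $c_0c(\vartheta)$ with at most $\vartheta N$ exceptions. The
constant $c(\vartheta)$ depends neither on $\ve$ nor on $z$. Choose $\ve$ small in terms of
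$\vartheta$, then $z$ large, then $N$ large. By \eqref{main},
\be
\#\{n\in(2N,3N]\text{ odd}:\sigma*\theta(n)=0\}\leq\vartheta N+O\big(\ve^2c(\vartheta)^{-2}N\big)\leq2\vartheta N.
\ee
If $\sigma*\theta(n)>0$, then $n=pp'+2^{a_1}+\cdots+2^{a_K}$ with all $a_i\geq1$, $p<p'$ and
$p\leq2M\leq(\log n)^{C+1}$. Here $C$ depends only on $\vartheta$, so $C+1\leq\Psi(n)$ for large $n$.
Summing over a geometric sequence of values of $N$ and letting $\vartheta\to0$, we find that almost all
odd $n$ have such a representation with $p\leq(\log n)^{\Psi(n)}$.

For even $n$, represent $n-1$ and add $2^0$. For odd $n$, replace $2^{a_1}$ by $2^{a_1-1}+2^{a_1-1}$.
This proves Theorem \ref{T} with $k=K+1$.

\end{document}
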